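\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ic}{\tfrac{\sqrt{-1}}{2\pi}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Coerciveness and the failure of the stability conjecture\\ for the LYZ equation in rank two}
\author{Claude}
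\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a solution of the LYZ (deformed Hermitian-Yang-Mills) equation on a rank two bundle over a compact K\"ahler surface forces an energy functional to be coercive, and we deduce a new numerical obstruction. It follows that the conjectured analogue of the Donaldson-Uhlenbeck-Yau theorem for this equation is false. Every projective surface carries a stable bundle which has a subsolution but no solution. After blowing up points, the bundle can be chosen to be Bridgeland stable as well.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Donaldson \cite{Don} and Uhlenbeck-Yau \cite{UY}, a holomorphic vector bundle has a Hermitian-Yang-Mills metric exactly when it is polystable. In mirror symmetry, the Hermitian-Yang-Mills equation is the large radius limit of the equation of Leung-Yau-Zaslow \cite{LYZ}. Collins-Yau \cite{CY} formulated the LYZ equation in arbitrary rank and proposed that its solvability is governed by Bridgeland stability \cite{Bri}.

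For line bundles in the supercritical phase, the theory is well developed. Jacob-Yau \cite{JY} solved the equation on surfaces, and Collins-Jacob-Yau \cite{CJY} reduced the general case to the existence of a subsolution. Numerical criteria were proved by G.~Chen \cite{GChen} and Chu-Lee-Takahashi \cite{CLT}, and were extended to Hessian type equations by Chen-Nie-Xu \cite{CNX} and Fu-Li-Zhang-Zhang \cite{FLZZ}. On the variational side, Chen-Ghosh-Wang \cite{CGW} showed that solvability is equivalent to coerciveness for a class of generalised Monge-Amp\`ere equations containing the supercritical LYZ equation; see also \cite{CLN}. Collins-Shi \cite{CS} found Bridgeland stable line bundles on a surface which have no solution. These examples have no subsolution either.

Much less is known in higher rank. Dervan-McCarthy-Sektnan \cite{DMS} proved a correspondence between solvability and stability near the large radius limit. Away from this limit, the expected statement is that \emph{a stable bundle which has a subsolution has a solution}. Versions of this conjecture are due to Pingali \cite{Pin} for the vector bundle Monge-Amp\`ere equation, to Dervan-McCarthy-Sektnan \cite{DMS}, and to Keller-Scarpa \cite{KS} for surfaces. The necessity of stability for rank two bundles on surfaces was studied in \cite{Pin,KS}. Non-perturbative correspondences have been obtained for bundles with a large symmetry group by Pingali \cite{Pin}, Collins-Zhang \cite{CZ} and Li-Sun \cite{LiSun}, and Collins-Lo-Shi-Yau \cite{CLSY1,CLSY2} compared the equation with Bridgeland stability for tangent and cotangent bundles of surfaces.

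In this paper, we carry the coerciveness method of \cite{CGW} over to rank two, and use it to disprove the conjecture in the lowest possible rank and dimension. Let $(X,\omega)$ be a compact connected K\"ahler surface, $B$ a closed real $(1,1)$-form, and $E$ a holomorphic bundle of rank two. For a coherent sheaf $G$, put $\ch^B(G)=e^{-B}\ch(G)$ and
\[
 Z(G)=\tfrac12\rk(G)\,\omega^2-\ch_2^B(G)+\ii\,\omega\cdot\ch_1^B(G).
\]
Assume that $\theta=\arg Z(E)\in(0,\pi)$. The LYZ equation for a Hermitian metric $h$ with curvature $F_h$ is
\[
 \operatorname{Im}\Big(e^{-\ii\theta}\big(\omega\Id+\ii(\ic F_h-B\Id)\big)^2\Big)=0.
\]
After completing the square, it becomes
\begin{equation}\label{eq:main}
 \Theta_h\wedge\Theta_h=\eta\Id,\qquad \Theta_h:=\ic F_h+\beta\Id,
\end{equation}
with $\beta=\omega\cot\theta-B$ and $\eta=\omega^2/\sin^2\theta$. We study \eqref{eq:main} for any closed real $(1,1)$-form $\beta$ and any positive volume form $\eta$. The case $\beta=0$ is the equation of \cite{Pin}. Write
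\[
 a_h=\tfrac12\tr\Theta_h,\qquad \alpha=[a_h]=\tfrac12c_1(E)+[\beta].
\]
Following \cite{Pin,DMS}, we call $h$ a \emph{subsolution} if
\begin{equation}\label{eq:sub}
 \mathcal Q_h(\zeta):=\ii\tr\big(\Theta_h\wedge\zeta\wedge\zeta^*+\zeta\wedge\Theta_h\wedge\zeta^*\big)>0
\end{equation}
for every nonzero $\zeta\in\Lambda^{1,0}\otimes\End E$ at every point. Such metrics are also called MA-positive or $Z$-positive. We say that $E$ is \emph{$Z$-stable} if every line subbundle $G\subset E$ satisfies
\begin{equation}\label{eq:Zstable}
 \operatorname{Im}\big(e^{-\ii\theta}Z(G)\big)<0.
\end{equation}
Bridgeland stability imposes \eqref{eq:Zstable} on all proper nonzero subobjects of $E$ in a tilted heart; see Definition \ref{def:bridgeland}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X_0$ be a smooth complex projective surface.
\begin{enumerate}
\item There are a rank two bundle $E$ on $X_0$ and a K\"ahler class $[\omega]$ such that, for $B=0$, the bundle $E$ is slope stable with respect to $[\omega]$ and $\alpha$, is $Z$-stable, and has a subsolution, but the LYZ equation has no solution for any K\"ahler form in $[\omega]$.
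\item There are a blow-up $X$ of $X_0$ at finitely many points, a rank two bundle $E$ on $X$, a class $[B]$, an ample class $\ell$, and $t_0>1$ with the following properties. For every $t>1$ and $[\omega]=t\ell$, the bundle $E$ is slope stable with respect to $[\omega]$ and $\alpha$, is $Z$-stable, is Bridgeland stable, and has a subsolution. For $1<t<t_0$, the LYZ equation has no solution for any representatives $\omega$ and $B$.
\end{enumerate}
If $X_0=\PP^2$, it suffices to blow up one point in (2).
\end{thm}

The formulations of the conjecture differ in which subobjects are tested, and in whether the subsolution is assumed or replaced by its numerical consequences on curves. Part (2) is designed to cover these variants at once; see Remark \ref{rem:subsheaves}.

The nonexistence comes from two general theorems. Let $\HH$ be the set of Hermitian metrics $h$ on $E$ such that $a_h$ is K\"ahler. Fix $h_0\in\HH$ and put $a_0=a_{h_0}$. Define $\varphi_h$ by $\det h=e^{-2\varphi_h}\det h_0$, so that $a_h=a_0+dd^c\varphi_h$, where $dd^c=\ic\partial\bar\partial$. Along a path of metrics, write $\dot h=-h^{-1}\partial_th$. The functionals $\MM$ and $J$ vanish at $h_0$ and satisfy
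\begin{equation}\label{eq:functionals}
 \frac{d\MM}{dt}=\int_X\tr\big(\dot h\,(\eta\Id-\Theta_h^2)\big),\qquad
 \frac{dJ}{dt}=\int_X\dot\varphi_h\,(a_0^2-a_h^2).
\end{equation}
Here $\MM$ is a sum of Bott-Chern functionals \cite{Don,Pin}, and $J\ge0$ is Aubin's functional, which grows like the $d_1$-distance on normalized potentials \cite{DR}.

\begin{thm}\label{thm:coercive}
Suppose that $\alpha$ is a K\"ahler class and that $h_0$ solves \eqref{eq:main}. Then $h_0\in\HH$, and with $\delta=\min_X(\eta/a_0^2)>0$,
\[
 \MM(h)\ge2\delta J(\varphi_h)\qquad\text{for all }h\in\HH.
\]
\end{thm}

\begin{thm}\label{thm:obstruction}
Suppose that $\alpha$ is a K\"ahler class and that \eqref{eq:main} has a solution. Let $D$ be an effective divisor and $E|_D\to Q$ a surjection onto a line bundle on $D$. Let $\Gamma\neq0$ be a real divisor such that $0\le\Gamma\le D$ and $2\alpha-\Gamma$ is K\"ahler. Then
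\begin{equation}\label{eq:obstruction}
 \big(c_1(Q)+[\beta]\big)\cdot\Gamma>\tfrac13\,\Gamma^2.
\end{equation}
\end{thm}

Neither theorem assumes that the solution is a subsolution. The converse of Theorem \ref{thm:coercive} is not proved here, and it remains open whether coerciveness implies existence in rank two.

The proof has three steps. In rank two, \eqref{eq:main} couples a Monge-Amp\`ere equation for $a_h$ with the Hermitian-Yang-Mills equation for $h$. We minimize $\MM$ over metrics with a given determinant, and show that the result is convex along geodesics of K\"ahler potentials. This is modelled on the convexity found by \'Alvarez-C\'onsul, Garc\'ia-Fern\'andez and Garc\'ia-Prada \cite{AGG} for the K\"ahler-Yang-Mills equations. Working on the regularized geodesics of X.~Chen \cite{XChen}, and perturbing the functional as in \cite{CSz,CGW}, we obtain Theorem \ref{thm:coercive}. Next, we compute the slope of $\MM$ along a deformation to the normal cone of $\Gamma$, in the spirit of Ross-Thomas \cite{RT} and Lejmi-Sz\'ekelyhidi \cite{LS}. This gives Theorem \ref{thm:obstruction}. Finally, we construct explicit subsolutions on bundles for which the left side of \eqref{eq:obstruction} is as small as we like. In part (2) of Theorem \ref{thm:main}, Bridgeland stability only detects the integral divisors $\Gamma\le D$, while the equation detects all real ones.

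Section 2 collects the background. Sections 3 and 4 contain the proofs of Theorems \ref{thm:coercive} and \ref{thm:obstruction}. The subsolutions are constructed in Section 5, and the examples of Theorem \ref{thm:main} are given in Section 6.

\paragraph{Declaration on the use of AI.}
The results and the text of this paper were produced by an AI system, starting from \cite{CGW}. They have not been refereed.

\section{Preliminaries}

Write $\Theta_h=a_h\Id+\Theta_h^\circ$, and put $\Omega_h=-\frac12\tr(\Theta_h^\circ\wedge\Theta_h^\circ)$. The trace-free part $\Theta_h^\circ$ does not change when $h$ is multiplied by a function. In a unitary frame,
\[
 \Theta^\circ_h=\sum_{j=1}^3\vartheta_j\tau_j,
\]
where $\tau_j$ are the Pauli matrices and $\vartheta_j$ are real $(1,1)$-forms. Since $\tau_j\tau_k+\tau_k\tau_j=2\delta_{jk}\Id$ and $2$-forms commute, we have $\Omega_h=-\sum_j\vartheta_j^2$ and
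\begin{equation}\label{eq:square}
 \Theta_h^2=(a_h^2-\Omega_h)\Id+2a_h\wedge\Theta_h^\circ.
\end{equation}
If $a$ is a definite $(1,1)$-form and $a\wedge\Theta_h^\circ=0$, then $\vartheta_j$ has eigenvalues $\pm b_j$ with respect to $a$, and
\begin{equation}\label{eq:Omega}
 \Omega_h=\sum_jb_j^2\,a^2\ge0.
\end{equation}
The resulting form of the equation is known; compare \cite{Pin,KS}.

\begin{lem}\label{lem:reduction}
Suppose that $\alpha$ is K\"ahler. Then $h$ solves \eqref{eq:main} if and only if
\[
 h\in\HH,\qquad a_h\wedge\Theta_h^\circ=0,\qquad a_h^2=\eta+\Omega_h.
\]
\end{lem}
\begin{proof}
By \eqref{eq:square}, we only need to show that a solution lies in $\HH$. By \eqref{eq:Omega}, the set $\{a_h^2>0\}$ equals $\{a_h^2\ge\eta\}$, so it is open and closed. It is nonempty because $\alpha^2>0$. Hence $a_h$ is definite everywhere, and it is positive because $\alpha$ is K\"ahler.
\end{proof}

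\begin{lem}\label{lem:elementary}
\begin{enumerate}
\item Suppose that $\mathcal Q_h\ge0$ everywhere for the form $\beta_0$, and that $[\beta]-[\beta_0]$ is K\"ahler. Then $E$ has a subsolution for $\beta$.
\item If $E$ is slope stable with respect to $\alpha$, then it is $Z$-stable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\beta=\beta_0+\omega'+dd^cu$ with $\omega'$ K\"ahler. Passing from $(h,\beta_0)$ to $(e^uh,\beta)$ adds $\omega'\Id$ to $\Theta_h$, and so adds a positive definite form to $\mathcal Q_h$.

(2) For a line bundle $G$, we have
$\operatorname{Im}(e^{-\ii\theta}Z(G))=\frac12\sin\theta\,\big((c_1(G)+[\beta])^2-\int_X\eta\big)$.
If $G\subset E$ is a subbundle and $\xi=c_1(G)-\frac12c_1(E)$, the twisted classes of $G$ and $E/G$ are $\alpha\pm\xi$. The two values add up to $\operatorname{Im}(e^{-\ii\theta}Z(E))=0$. So the value for $G$ is $\sin\theta\,\alpha\cdot\xi<0$.
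\end{proof}

We next recall the results on which the proofs rest. For a K\"ahler form $a$ and a $(1,0)$-form $v$, we normalize $|v|_a$ by $\ic v\wedge\bar v\wedge a=\frac12|v|_a^2a^2$.

\begin{thm}[\cite{Don,UY,Kob}]\label{thm:DUY}
Let $a$ be a K\"ahler form on $X$.
\begin{enumerate}
\item If $a\wedge\Theta_k^\circ=0$, then $E$ is either slope stable with respect to $[a]$, or a $k$-orthogonal holomorphic sum of two line bundles of the same degree.
\item If $E$ is slope stable, then each metric on $\det E$ is induced by a unique metric $k$ with $a\wedge\Theta_k^\circ=0$.
\item A metric with $a\wedge\Theta_k^\circ=0$ minimizes Donaldson's functional, whose variation is $-\int_X\tr(\dot k\,\Theta_k^\circ)\wedge a$, among the metrics with the same determinant.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{XChen}]\label{thm:geodesic}
Let $a_0$ and $a_0+dd^c\varphi$ be K\"ahler forms and let $\varepsilon>0$. There is a smooth path $\varphi_t$, $0\le t\le1$, from $0$ to $\varphi$ such that $a_t=a_0+dd^c\varphi_t$ is K\"ahler and
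\begin{equation}\label{eq:geodesic}
 \big(\ddot\varphi_t-|\partial\dot\varphi_t|_{a_t}^2\big)a_t^2=\varepsilon a_0^2.
\end{equation}
\end{thm}

Now let $X$ be projective, with a rational ample class $\ell$ and a rational class $[B]$. For a torsion-free sheaf $G$, put
\[
 d(G)=\ell\cdot\ch_1^B(G),\qquad \mu(G)=\frac{d(G)}{\rk(G)\,\ell^2}.
\]
Let $\mathcal T$ be the class of coherent sheaves whose quotient by torsion has all Harder-Narasimhan slopes $\mu>0$. Let $\mathcal F$ be the class of torsion-free sheaves with all these slopes $\le0$. The extension closure $\mathcal A$ of $\mathcal F[1]$ and $\mathcal T$ in the derived category is abelian, and the additive function $d$ is nonnegative on it. A subobject in $\mathcal A$ of a sheaf $G'\in\mathcal T$ is a sheaf $G\in\mathcal T$ with a map $G\to G'$ whose kernel lies in $\mathcal F$. For $[\omega]=t\ell$, the pair $(Z,\mathcal A)$ is a Bridgeland stability condition \cite{Bri,AB}.

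\begin{defn}[\cite{Bri,AB}]\label{def:bridgeland}
A bundle $E\in\mathcal T$ is \emph{Bridgeland stable} if $\arg Z(G)<\arg Z(E)$ for every proper nonzero subobject $G$ of $E$ in $\mathcal A$.
\end{defn}

Finally, Bogomolov's inequality \cite[Theorem 3.4.1]{HL} and the Hodge index theorem give
\begin{equation}\label{eq:bogomolov}
 \ch_2^B(G)\le\tfrac12\rk(G)\,\mu(G)^2\,\ell^2
\end{equation}
for every slope semistable torsion-free sheaf $G$.

\section{Existence implies coerciveness}

In this section, $\alpha$ is K\"ahler and $h_0$ solves \eqref{eq:main}. By Lemma \ref{lem:reduction}, $h_0\in\HH$. Write each metric as $h=e^{-\varphi}k$ with $\det k=\det h_0$, and put $a=a_0+dd^c\varphi$. By \eqref{eq:functionals} and \eqref{eq:square},
\begin{equation}\label{eq:variation}
 \frac{d\MM}{dt}=2\int_X\dot\varphi\,(\eta+\Omega_k-a^2)-2\int_X\tr(\dot k\,\Theta_k^\circ)\wedge a.
\end{equation}
So for fixed $\varphi$, the functional $\MM$ is twice Donaldson's functional of $a$, up to a constant.

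\begin{lem}\label{lem:path}
Let $a_t=a_0+dd^c\varphi_t$ be a smooth path of K\"ahler forms with $\varphi_0=0$. There is a smooth path of metrics $k_t$ such that $k_0=h_0$, $\det k_t=\det h_0$, and $a_t\wedge\Theta_{k_t}^\circ=0$.
\end{lem}
\begin{proof}
Apply Theorem \ref{thm:DUY}(1) to $h_0$. If $E$ is stable, then $k_t$ is given by Theorem \ref{thm:DUY}(2). It is smooth in $t$ by the implicit function theorem, since the Laplacian is invertible on trace-free endomorphisms of a simple bundle. Otherwise $\Theta^\circ_{h_0}=\operatorname{diag}(\vartheta,-\vartheta)$, where $\vartheta$ is closed and $[\vartheta]\cdot\alpha=0$. Then we solve $a_t\wedge(\vartheta+dd^cu_t)=0$ with $\int_Xu_t\eta=0$, and take $k_t=h_0\operatorname{diag}(e^{-u_t},e^{u_t})$.
\end{proof}

The next estimate is the source of the convexity.

\begin{prop}\label{prop:convexity}
Along such a path, with $\Omega_t=\Omega_{k_t}$,
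\[
 \frac{d}{dt}\int_X\dot\varphi_t\,\Omega_t\ge\int_X\big(\ddot\varphi_t-|\partial\dot\varphi_t|_{a_t}^2\big)\Omega_t.
\]
\end{prop}
\begin{proof}
We drop the subscript $t$, and use the Chern connection of $k$ to differentiate endomorphisms. We have $\partial_t\Theta^\circ=-\ic\bar\partial\partial\dot k$. By the Bianchi identity,
\[
 \partial_t\Omega=-\tr(\Theta^\circ\wedge\partial_t\Theta^\circ)=-dd^c\tr(\dot k\,\Theta^\circ).
\]
Therefore
\[
 \frac{d}{dt}\int_X\dot\varphi\,\Omega=\int_X\ddot\varphi\,\Omega-I,
 \qquad I:=\int_X\tr(\dot k\,\Theta^\circ)\wedge dd^c\dot\varphi.
\]
We compute $I$ in two ways. In a local unitary frame, write $\partial\dot k=\sum_jv_j\tau_j$ with $(1,0)$-forms $v_j$. Differentiating $a\wedge\Theta^\circ=0$ gives $dd^c\dot\varphi\wedge\Theta^\circ=-a\wedge\partial_t\Theta^\circ$. Since $\bar\partial\dot k=(\partial\dot k)^*$, we obtain
\[
 I=\ic\int_X\tr(\partial\dot k\wedge\bar\partial\dot k)\wedge a=\int_X\sum_j|v_j|_a^2\,a^2.
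\]
On the other hand, integration by parts gives
\[
 I=-2\int_X\sum_j\ic\,v_j\wedge\bar\partial\dot\varphi\wedge\vartheta_j.
\]
As $\vartheta_j$ has eigenvalues $\pm b_j$, the $j$-th integrand is at most $\frac12|b_j||v_j|_a|\partial\dot\varphi|_a\,a^2$ in absolute value. By the Cauchy-Schwarz inequality and \eqref{eq:Omega},
\[
 I\le I^{1/2}\Big(\int_X|\partial\dot\varphi|_a^2\,\Omega\Big)^{1/2}.
\]
Hence $I\le\int_X|\partial\dot\varphi|_a^2\,\Omega$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
Since $a_0^2=\eta+\Omega_{h_0}\ge\eta$, we have $0<\delta\le1$. Fix $h\in\HH$ and $\varepsilon>0$. Let $\varphi_t$ be the path from $0$ to $\varphi_h$ given by Theorem \ref{thm:geodesic}, and let $k_t$ be given by Lemma \ref{lem:path}. Put
\[
 f(t)=\tfrac12\MM(e^{-\varphi_t}k_t)-\delta J(\varphi_t).
\]
By \eqref{eq:variation},
\[
 f'(t)=\int_X\dot\varphi_t\,(\eta-\delta a_0^2)+\int_X\dot\varphi_t\,\Omega_t-(1-\delta)\int_X\dot\varphi_t\,a_t^2.
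\]
Thus $f(0)=0$, and $f'(0)=0$ because $h_0$ is a solution. The first term is nondecreasing, since $\ddot\varphi_t>0$ and $\eta\ge\delta a_0^2$. The second is nondecreasing by Proposition \ref{prop:convexity}, \eqref{eq:geodesic} and \eqref{eq:Omega}. For the third,
\[
 \frac{d}{dt}\int_X\dot\varphi_t\,a_t^2=\int_X\big(\ddot\varphi_t-|\partial\dot\varphi_t|^2_{a_t}\big)a_t^2=\varepsilon\alpha^2.
\]
So $f''\ge-\varepsilon\alpha^2$, and $f(1)\ge-\varepsilon\alpha^2/2$. By Theorem \ref{thm:DUY}(3),
\[
 \MM(h)\ge\MM(e^{-\varphi_h}k_1)\ge2\delta J(\varphi_h)-\varepsilon\alpha^2.
\]
We conclude by letting $\varepsilon\to0$.
\end{proof}

\section{An obstruction from curves}

In this section, we prove Theorem \ref{thm:obstruction}. Let $h_0$ be a solution, and let $s$ be a section defining $D$. We first treat the case
\begin{equation}\label{eq:lambda}
 \Gamma\le\lambda D\quad\text{for some }0<\lambda<1.
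\end{equation}

\begin{lem}\label{lem:splitting}
On a neighborhood $U$ of $D$, there is a smooth line subbundle $K\subset E$ such that $K$ is the kernel of $E\to Q$ at each point of $D$, and the second fundamental form $b=\operatorname{pr}_{K^\perp}\bar\partial|_K$ is locally $s$ times a smooth form.
\end{lem}
\begin{proof}
Let $E'$ be the kernel of the sheaf map $E\to Q$. Near a point of $D$, there is a holomorphic frame $(e_1,e_2)$ of $E$ such that $(se_1,e_2)$ is a frame of $E'$. So $E'$ is locally free, and the inclusion $\iota:E'\to E$ has rank one along $D$. Choose a metric on $E'$. Near $D$, the larger eigenvalue of $\iota^*\iota$ is simple, and its eigenline $K'$ is smooth. Along $D$, this line is transverse to the kernel of $\iota$, which is spanned by $se_1$. So $K=\iota(K')$ is locally spanned by $e_2+sue_1$ with $u$ smooth, and $\bar\partial(e_2+sue_1)=s\,\bar\partial u\otimes e_1$.
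\end{proof}

Let $P$ be the $h_0$-orthogonal projection onto $K^\perp$. Choose a smooth form $\gamma$ in the class of $\Gamma$ such that $2a_0-\gamma>0$, and a function $y$ with $dd^cy=[\Gamma]-\gamma$. After adding a constant to $y$, we may assume that $\{y\le1\}\subset U$. Fix a smooth convex function $\chi$ such that $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For $T\ge0$, put
\[
 \psi_T=\chi(y+T)-T,\qquad r=\chi'(y+T)\in[0,1].
\]
Then $\psi_T$ is smooth, and
\begin{equation}\label{eq:psi}
 dd^c\psi_T=\chi''(y+T)\,dy\wedge d^cy-r\gamma,\qquad \dot\psi_T=r-1.
\end{equation}
In particular, $2a_0+dd^c\psi_T>0$. The function $\dot\psi_T$ is supported in $U_T=\{y\le1-T\}$, and $-T\le\psi_T\le1-T$ there. Since $dd^c\psi_T>-2a_0$ and $|\psi_T|\le C(1+T)$, integration by parts gives
\begin{equation}\label{eq:psibounds}
 \int_X|dd^c\psi_T|\le C,\qquad\int_X|d\psi_T|^2\le C(1+T).
\end{equation}

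\begin{lem}\label{lem:limit}
For every smooth closed real $2$-form $\rho$ on $U$,
\[
 \lim_{T\to\infty}\int_X\dot\psi_T\,(\rho+dd^c\psi_T)^2=\tfrac13\Gamma^2-\int_\Gamma\rho.
\]
\end{lem}
\begin{proof}
Let $g$ be a polynomial and $G(r)=\int_1^rg$. The function $G(r)$ is supported in $U_T$, and equals $G(0)$ near $\Gamma$. By Stokes' theorem,
\begin{align*}
 \int_Xg(r)\chi''\,dy\wedge d^cy\wedge\rho&=\int_XdG(r)\wedge d^cy\wedge\rho\\
 &=-G(0)\int_\Gamma\rho+\int_XG(r)\,\gamma\wedge\rho\longrightarrow\Big(\int_0^1g\Big)\int_\Gamma\rho.
\end{align*}
By \eqref{eq:psi}, $(\rho+dd^c\psi_T)^2=(\rho-r\gamma)^2+2\chi''dy\wedge d^cy\wedge(\rho-r\gamma)$. The first term is bounded, so it contributes nothing in the limit. The second contributes
$2\int_0^1(r-1)\big(\int_\Gamma\rho-r\,\Gamma^2\big)dr$, which is the stated value.
\end{proof}

The function $\psi_T-\psi_0$ is supported in $U$. So
\[
 h_T':=e^{-\psi_0/2}\,h_0\exp\big(-(\psi_T-\psi_0)P\big)
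\]
is a smooth metric on $E$. We have $\varphi_{h_T'}=\psi_T/2$, hence $h_T'\in\HH$.

\begin{prop}\label{prop:slopes}
Under \eqref{eq:lambda},
\[
 \lim_{T\to\infty}\frac{d}{dT}\MM(h_T')=\big(c_1(Q)+[\beta]\big)\cdot\Gamma-\tfrac13\Gamma^2,\qquad
 \lim_{T\to\infty}\frac{d}{dT}J(\psi_T/2)=\tfrac1{24}\,\Gamma\cdot(6\alpha-\Gamma).
\]
\end{prop}
\begin{proof}
The second formula follows from Lemma \ref{lem:limit} with $\rho=2a_0$, since
\[
 \frac{d}{dT}J(\psi_T/2)=\frac12\int_X\dot\psi_T\,a_0^2-\frac18\int_X\dot\psi_T\,(2a_0+dd^c\psi_T)^2.
\]

For the first, let $T>2$ and write $\psi=\psi_T$. Near $U_T$ we have $\psi_0=0$, so $h_T'=h_0\exp(-\psi P)$ and $\dot h_T'=\dot\psi P$. In the splitting $E=K^\perp\oplus K$, the Chern connection of $h_0$ is
\[
 \nabla+\begin{pmatrix}0&b-c^*\\c-b^*&0\end{pmatrix},
\]
where $\nabla$ is a direct sum of unitary connections, $b$ is as in Lemma \ref{lem:splitting}, and $c$ is a smooth $(0,1)$-form. The isometry $\exp(-\psi P/2)$ carries the Chern connection of $h_T'$ to
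\[
 \nabla+\begin{pmatrix}\frac12(\bar\partial\psi-\partial\psi)&A\\-A^*&0\end{pmatrix},
 \qquad A=e^{-\psi/2}b-e^{\psi/2}c^*.
\]
Let $\rho$ be $\beta$ plus the first Chern form of $(K^\perp,\nabla)$. As $K^\perp\cong Q$ along $D$, we have $\int_\Gamma\rho=(c_1(Q)+[\beta])\cdot\Gamma$. The entries of $\Theta_{h_T'}$ are
\[
 \Theta_{11}=\rho+dd^c\psi-\ic A\wedge A^*,\qquad
 \Theta_{12}=\ic\Big(d_\nabla A+\tfrac12(\bar\partial\psi-\partial\psi)\wedge A\Big).
\]

By \eqref{eq:lambda}, $|s|^{2\lambda}\le Ce^y$. Hence on $U_T$,
\[
 |s|^2\le Ce^{-T/\lambda},\qquad e^T\le C|s|^{-2\lambda}.
\]
Lemma \ref{lem:splitting} gives $|b|\le C|s|$ and $|\nabla b|\le C(|s|+|\nabla s|)$. So there is $\epsilon>0$ such that, on $U_T$,
\[
 |A|^2\le Ce^{-\epsilon T},\qquad
 |\Theta_{12}|^2\le C|s|^{-2\lambda}\big(|s|^2+|\nabla s|^2\big)+Ce^{-\epsilon T}\big(1+|d\psi|^2\big).
\]
The function $|s|^{-2\lambda}|\nabla s|^2$ is integrable. Indeed, in a local trivialization $|s|^{-2\lambda}|ds|^2$ is a multiple of the Laplacian of the subharmonic function $|s|^{2-2\lambda}$. Since the volume of $U_T$ tends to zero, \eqref{eq:psibounds} gives
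\[
 \int_{U_T}|\Theta_{12}|^2\longrightarrow0,\qquad
 \int_{U_T}\big|\Theta_{11}^2-(\rho+dd^c\psi)^2\big|\longrightarrow0.
\]
Therefore
\[
 \frac{d}{dT}\MM(h_T')=\int_X\dot\psi\,\big(\eta-\Theta_{11}^2-\Theta_{12}\wedge\Theta_{21}\big)
 =-\int_X\dot\psi\,(\rho+dd^c\psi)^2+o(1),
\]
and Lemma \ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Under \eqref{eq:lambda}, Theorem \ref{thm:coercive} and Proposition \ref{prop:slopes} give
\[
 \big(c_1(Q)+[\beta]\big)\cdot\Gamma-\tfrac13\Gamma^2\ge\tfrac{\delta}{12}\,\Gamma\cdot(6\alpha-\Gamma).
\]
For a general $\Gamma$, we apply this to $\lambda\Gamma$ and let $\lambda\to1$. This is allowed because $2\alpha-\lambda\Gamma$ is K\"ahler by convexity. The right side is positive, since $6\alpha-\Gamma$ is K\"ahler and $\Gamma$ is effective and nonzero.
\end{proof}

\section{Construction of subsolutions}

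Let $D\neq0$ be an effective divisor on $X$ with defining section $s$, and let $p\ge2$ be an integer. Suppose that $f,g\in H^0(X,\OO(pD))$ are not both zero, and have no common zero on $D$. Put $L=\OO((p-1)D)$ and $V=L\oplus L$. We define a rank two bundle $E$ by
\begin{equation}\label{eq:bundle}
 0\longrightarrow\OO(-D)\xrightarrow{\ (f,g,s)\ }V\oplus\OO\longrightarrow E\longrightarrow0.
\end{equation}
It fits into the exact sequence
\begin{equation}\label{eq:modification}
 0\longrightarrow V\longrightarrow E\longrightarrow\OO_D\longrightarrow0.
\end{equation}
For the quotient $Q=\OO_D$, the left side of \eqref{eq:obstruction} is $[\beta]\cdot\Gamma$, which does not depend on $p$. Nevertheless, subsolutions exist for very small $[\beta]$ once $p$ is large.

\begin{prop}\label{prop:subsolution}
Let $0<q\le1$ and $p\ge81/q^3$. If $[\beta]-qD$ is K\"ahler, then $E$ has a subsolution.
\end{prop}

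We begin with the linear algebra.

\begin{lem}\label{lem:algebra}
Let $\xi_1,\xi_2$ be $(1,0)$-forms at a point, and put $\Xi_j=\ic\xi_j\wedge\bar\xi_j$. Suppose that in a unitary frame
\[
 \Theta_{jj}=u_j\Xi_1+v_j\Xi_2\quad(j=1,2),\qquad\Theta_{12}=\ic\xi_1\wedge\bar\xi_2,
\]
where $u_j,v_j>0$. Then $\mathcal Q\ge0$ provided that
\begin{equation}\label{eq:twoconditions}
 u_1+u_2\ge\frac1{2v_1}+\frac1{2v_2},\qquad v_1+v_2\ge\frac1{2u_1}+\frac1{2u_2}.
\end{equation}
\end{lem}
\begin{proof}
Let $\zeta=(\zeta_{jk})$. Put $\zeta'_{jk}=\xi_1\wedge\zeta_{jk}$ and $\zeta''_{jk}=\xi_2\wedge\zeta_{jk}$, and regard these $(2,0)$-forms as complex numbers. Expanding \eqref{eq:sub}, we find that $\mathcal Q(\zeta)$ is a positive multiple of
\begin{align*}
 &2v_1|\zeta''_{11}|^2+2v_2|\zeta''_{22}|^2+(u_1+u_2)|\zeta'_{21}|^2
   +2\operatorname{Re}\big(\zeta'_{21}\,\overline{(\zeta''_{11}+\zeta''_{22})}\big)\\
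 +{}&2u_1|\zeta'_{11}|^2+2u_2|\zeta'_{22}|^2+(v_1+v_2)|\zeta''_{12}|^2
   +2\operatorname{Re}\big((\zeta'_{11}+\zeta'_{22})\,\overline{\zeta''_{12}}\big)\\
 +{}&(u_1+u_2)|\zeta'_{12}|^2+(v_1+v_2)|\zeta''_{21}|^2.
\end{align*}
By completing squares, the first two lines are nonnegative under the two conditions in \eqref{eq:twoconditions}.
\end{proof}

Next we choose a metric on $\OO(D)$. Put $\epsilon=q/(p-1)$, and define for $w\in[0,1]$
\[
 Y(w)=(1+w/\epsilon)^{3/4}+cw,\qquad c=p-(1+1/\epsilon)^{3/4}.
\]
Since $1+1/\epsilon\le p/q$ and $p\ge81/q^3$, we have $c\ge2p/3$. So $Y$ increases from $Y(0)=1$ to $Y(1)=p$. Moreover, $(w+\epsilon)Y'\ge\frac34Y$ and $p-Y\ge c(1-w)$. Thus for $0<w<1$,
\begin{equation}\label{eq:lambdas}
 \lambda_1:=\frac{Y'}{Y}\ge\frac{3}{4(w+\epsilon)},\qquad
 \lambda_2:=\frac{p-Y}{p(1-w)}\ge\frac23.
\end{equation}
In local trivializations, write $|\sigma|^2=|f|^2+|g|^2$, and let $\kappa=dd^c\log|\sigma|^2$ away from the common zeros of $f$ and $g$.

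\begin{lem}\label{lem:metric}
There is a smooth metric $e^{-\Phi}$ on $\OO(D)$ with the following property. Put
\[
 \nu=dd^c\Phi,\qquad w=\frac{|s|^2}{|s|^2+|\sigma|^2e^{-(p-1)\Phi}},\qquad z=\log\frac{w}{1-w}.
\]
Then on the dense open set $\{0<w<1\}$,
\begin{equation}\label{eq:nu}
 (p-1)\nu=\lambda_1\,w(1-w)\,dz\wedge d^cz+\lambda_2\,(1-w)\kappa.
\end{equation}
\end{lem}
\begin{proof}
Let $x(w)$ be a primitive of $1/(w(1-w)Y(w))$. It is a diffeomorphism from $(0,1)$ to $\RR$. Since $Y(0)=1$ and $Y(1)=p$,
\[
 x(w)=\log w-\tfrac1p\log(1-w)+G(w),\qquad G\in C^\infty([0,1]).
\]
We first define a function $w:X\to[0,1]$ by
\[
 x(w)=\log|s|^2-\tfrac1p\log|\sigma|^2.
\]
The right side is globally defined, with values in $[-\infty,\infty]$. Near $D$, this equation reads $|s|^2|\sigma|^{-2/p}=w(1-w)^{-1/p}e^{G(w)}$. By the inverse function theorem, $w/|s|^2$ is smooth and positive there. Near the zeros of $\sigma$, it reads $|\sigma|^2|s|^{-2p}=(1-w)w^{-p}e^{-pG(w)}$, so $(1-w)/|\sigma|^2$ is smooth and positive there. Hence
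\[
 e^{(p-1)\Phi}=\frac{w}{|s|^2}\cdot\frac{|\sigma|^2}{1-w}
\]
defines a smooth metric on $\OO(D)$, for which $w$ is as in the statement.

On $\{0<w<1\}$ we have $(p-1)\nu=dd^cz+\kappa$ and $dd^cx=-\kappa/p$. Also $dz/dx=Y$ and $d^2z/dx^2=w(1-w)YY'$. Therefore
\[
 dd^cz=-\frac Yp\,\kappa+w(1-w)\frac{Y'}{Y}\,dz\wedge d^cz,
\]
which gives \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subsolution}]
Give $L$ the metric $e^{-(p-1)\Phi}$ and $\OO$ the trivial metric, and let $h$ be the quotient metric on $E$. By Lemma \ref{lem:elementary}(1), it suffices to prove that $\mathcal Q_h\ge0$ for $\beta_0=q\nu$. By continuity, we may work on $\{0<w<1\}$.

Let $\hat\sigma\in V$ and $\hat s\in\OO$ be the unit vectors in the directions of $(f,g)$ and $s$, and let $\hat\sigma^\perp\in V$ be a unit vector orthogonal to $\hat\sigma$. The subbundle $\OO(-D)$ is spanned by $(\sqrt{1-w}\,\hat\sigma,\sqrt w\,\hat s)$. Its orthogonal complement, which is identified with $E$, has the unitary frame
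\[
 \varepsilon_1=(-\sqrt w\,\hat\sigma,\sqrt{1-w}\,\hat s),\qquad\varepsilon_2=(\hat\sigma^\perp,0).
\]
Differentiating $(f,g,s)$ shows that the second fundamental form of $\OO(-D)$ is $\xi_1\varepsilon_1+\xi_2\varepsilon_2$, where $\xi_1=\sqrt{w(1-w)}\,\partial z$ and $\xi_2$ is $\sqrt{1-w}\,(f\,dg-g\,df)/|\sigma|^2$ times a unimodular function. So
\[
 \Xi_1=w(1-w)\,dz\wedge d^cz,\qquad\Xi_2=(1-w)\kappa,
\]
and \eqref{eq:nu} reads $(p-1)\nu=\lambda_1\Xi_1+\lambda_2\Xi_2$. The curvature formula for a quotient bundle gives
\[
 \Theta_{11}=(w+\epsilon)(p-1)\nu+\Xi_1,\qquad
 \Theta_{22}=(1+\epsilon)(p-1)\nu+\Xi_2,\qquad
 \Theta_{12}=\ic\xi_1\wedge\bar\xi_2.
\]
We are thus in the setting of Lemma \ref{lem:algebra}, with
\[
 u_1=1+(w+\epsilon)\lambda_1,\quad u_2=(1+\epsilon)\lambda_1,\quad
 v_1=(w+\epsilon)\lambda_2,\quad v_2=1+(1+\epsilon)\lambda_2.
\]
By \eqref{eq:lambdas},
\[
 u_2\ge\frac3{4(w+\epsilon)}\ge\frac1{2v_1},\qquad u_1\ge1\ge\frac1{2v_2}.
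\]
This is the first condition in \eqref{eq:twoconditions}. Again by \eqref{eq:lambdas}, $u_2\ge\frac34$ and $v_2\ge\frac53$. Hence
\[
 \frac1{2u_1}+\frac1{2u_2}\le\frac12+\frac23<v_2,
\]
which gives the second.
\end{proof}

\section{Examples}

In this section, we prove Theorem \ref{thm:main}. Let $D_0\subset X_0$ be a smooth irreducible ample curve, and put $n=D_0^2$. On $\PP^2$ we take a line. Let $q=1/200$, and fix $p\ge81/q^3$ such that $\OO(pD_0)$ has two sections without a common zero on $D_0$. Let $X$ be either $X_0$, or the blow-up of $X_0$ at $n$ distinct points of $D_0$. We pull back $D_0$ and the two sections to $X$, and define $E$ by \eqref{eq:bundle}. Then $c_1(E)=2L+D$.

On the blow-up, $D=C+N$, where $C$ is the strict transform of $D_0$ and $N=N_1+\cdots+N_n$ is the sum of the exceptional curves. We have
\[
 D^2=D\cdot C=C\cdot N=n,\qquad C^2=D\cdot N=0,\qquad N^2=-n.
\]
Both $C$ and $D$ are nef. By the Nakai-Moishezon criterion, $xD+yC$ is K\"ahler for all $x,y>0$.

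\begin{lem}\label{lem:slope}
On $X_0$, the bundle $E$ is slope stable with respect to $D$. On the blow-up, it is slope stable with respect to $xD+yC$ whenever $x>y>0$.
\end{lem}
\begin{proof}
Let $G\subset E$ be a subsheaf of rank one. We claim that $c_1(G)\cdot D\le L\cdot D$. It is enough to check this on $X_0$, with $G$ a line bundle. If the map $G\to\OO_D$ from \eqref{eq:modification} is zero, then $G\subset V$ and the claim follows. Otherwise $G\cdot D\le0\le L\cdot D$. So in both cases
\[
 \big(2c_1(G)-c_1(E)\big)\cdot D\le-n,
\]
which proves the first statement. By \eqref{eq:modification}, $E\subset V(D)$. On the blow-up, $C$ is nef, so $c_1(G)\cdot C\le(L+D)\cdot C$. This means that $(2c_1(G)-c_1(E))\cdot C\le n$, and the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take $X=X_0$, $B=0$ and $[\omega]=tD$, where $t^2=(p-1)^2+(2p-3)/4$. By \eqref{eq:modification}, $\ch_2(E)=((p-1)^2-\frac12)n$. Hence
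\[
 Z(E)=(2p-1)n\big(\tfrac14+\ii\,t\big).
\]
So $\theta\in(0,\pi)$, $[\beta]=D/4$ and $\alpha=(p-\frac14)D$. The stability statements follow from Lemmas \ref{lem:slope} and \ref{lem:elementary}(2), and a subsolution exists by Proposition \ref{prop:subsolution}. For $Q=\OO_D$ and $\Gamma=D$, the class $2\alpha-\Gamma$ is K\"ahler, and
\[
 [\beta]\cdot\Gamma=\frac n4<\frac n3=\frac{\Gamma^2}3.
\]
By Theorem \ref{thm:obstruction}, there is no solution.
\end{proof}

From now on, $X$ is the blow-up. Put
\[
 m=\frac{D+49C}{100},\qquad[B]=-m,\qquad\ell=L+m,\qquad[\omega]=t\ell.
\]
Then $m\cdot D=n/2$, so $\ch^B(L)=e^\ell$ and $\ch^B(\OO_D)=(0,D,0)$. In particular, $L$, $\OO_D$ and $E$ lie in $\mathcal T$, and \eqref{eq:modification} is exact in $\mathcal A$. Define the additive function
\[
 \Delta(G)=\ch_2^B(G)-\tfrac12\rk(G)\,\ell^2.
\]
It vanishes on $L$, $\OO_D$ and $E$.

\begin{lem}\label{lem:semistable}
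Every subobject $G$ of $E$ in $\mathcal A$ satisfies $\Delta(G)\le0$.
\end{lem}
\begin{proof}
By \eqref{eq:modification}, $G$ is an extension in $\mathcal A$ of a subobject of $\OO_D$ by a subobject of $V$. So it suffices to treat these two cases. By \eqref{eq:bogomolov}, we have $\Delta\le0$ for every torsion-free sheaf whose Harder-Narasimhan slopes lie in $(0,1]$.

A subobject of $V$ lies in $\mathcal T$, and is an extension of a subsheaf of $V$ by a sheaf in $\mathcal F$. Since $V$ is semistable with $\mu(V)=1$, it is torsion-free with slopes in $(0,1]$. So $\Delta\le0$.

Let $G$ be a subobject of $\OO_D$, with torsion subsheaf $G_0$. Then
\[
 d(G/G_0)\le d(G)\le d(\OO_D)=\ell\cdot D\le\ell^2.
\]
So the slopes of $G/G_0$ lie in $(0,1]$, and $\Delta(G/G_0)\le0$. The kernel of $G\to\OO_D$ is torsion-free, so $G_0\subset\OO_D$. The quotient $\OO_D/G_0$ maps onto $\OO_{D'}$ with a zero-dimensional kernel, for some divisor $0\le D'\le D$. Thus
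\[
 \Delta(G_0)=-\ch_2^B(\OO_D/G_0)\le-\big(m\cdot D'-\tfrac12D'^2\big).
\]
If $D'$ is a sum of $j$ exceptional curves, the bracket equals $99j/100$. If $D'$ is the sum of $C$ and $j$ exceptional curves, it equals $(n-j)/100$. So $\Delta(G_0)\le0$.
\end{proof}

\begin{prop}\label{prop:bridgeland}
The bundle $E$ is Bridgeland stable for every $t>1$.
\end{prop}
\begin{proof}
Let $G$ be a proper nonzero subobject of $E$ in $\mathcal A$. It is an extension of a nonzero subsheaf of $E$ by a sheaf $G_1\in\mathcal F$. So it is torsion-free, and $0<\mu(G)\le\mu(E)$ by Lemma \ref{lem:slope}. If $\mu(G)=\mu(E)$, then $G_1=0$ and $E/G$ is a nonzero sheaf of dimension zero, so $\Delta(G)<0$. Now
\[
 t\cot\arg Z(G)=\frac{t^2-1}{2\mu(G)}-\frac{\Delta(G)}{d(G)},\qquad
 t\cot\arg Z(E)=\frac{t^2-1}{2\mu(E)}.
\]
By Lemma \ref{lem:semistable} and the preceding remarks, the first number is strictly larger than the second. Hence $\arg Z(G)<\arg Z(E)$.
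\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $t>1$. Since $d(E)>0$, we have $\theta\in(0,\pi)$. Put $\tau=t\cot\theta=(t^2-1)/(2\mu(E))>0$. Then
\[
 [\beta]=m+\tau\ell,\qquad\alpha=(1+\tau)\ell+\tfrac12D.
\]
Both $\ell$ and $\alpha$ have the form $xD+yC$ with $x>y>0$. So the stability statements follow from Lemma \ref{lem:slope}, Lemma \ref{lem:elementary}(2) and Proposition \ref{prop:bridgeland}. The class $[\beta]-qD$ is K\"ahler, so a subsolution exists by Proposition \ref{prop:subsolution}.

Now take $Q=\OO_D$ and $\Gamma=C+\frac14N\le D$. We have
\[
 2\alpha-\Gamma=2(1+\tau)\ell+\tfrac34(D-C).
\]
The coefficient of $D$ in this class is positive, and that of $C$ is at least $\frac{98}{100}-\frac34>0$. So it is K\"ahler. On the other hand,
\[
 m\cdot\Gamma=\frac{53n}{400},\qquad\frac{\Gamma^2}3=\frac{7n}{48}=m\cdot\Gamma+\frac n{75}.
\]
Hence \eqref{eq:obstruction} fails when $\tau\,\ell\cdot\Gamma\le n/75$, and this holds for all $t$ close to $1$. By Theorem \ref{thm:obstruction}, there is no solution for such $t$.
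\end{proof}

\begin{remark}\label{rem:subsheaves}
One cannot impose \eqref{eq:Zstable} on all subsheaves. On a projective surface, every bundle contains $\OO(-jH)$ for $H$ ample and $j$ large, and this subsheaf violates \eqref{eq:Zstable}. So the test objects have to be restricted, either to subbundles or to a heart, and the example in Theorem \ref{thm:main}(2) passes both tests. Also, taking $\zeta$ to be a $(1,0)$-form times a rank one orthogonal projection shows that $\Theta_h$ is Griffiths positive for any subsolution $h$. So in our examples, every quotient of the restriction of $E$ to a curve has positive $\beta$-twisted degree.
\end{remark}

\begin{remark}
In Theorem \ref{thm:main}(2), $E$ is slope stable, so it has a solution for $t\gg1$ by the large radius theorem of \cite{DMS}. Solvability is therefore lost along a ray on which no wall of Bridgeland stability is crossed and a subsolution always exists.
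\end{remark}

\begin{remark}
If $D_0\in|4H|$ for an ample line bundle $H$, then in the proof of Theorem \ref{thm:main}(1) the twist $[\beta]=c_1(H)$ can be absorbed in the bundle. So $E\otimes H$ is slope stable and MA-positive, but the vector bundle Monge-Amp\`ere equation of \cite{Pin} has no solution on it for any volume form.
\end{remark}

\begin{remark}
The constant $\frac13$ in \eqref{eq:obstruction} is close to optimal. Let $E=T_{\PP^2}(-1)$, which has a trivial quotient on every line, and let $\beta=q\,\omega_{FS}$. The standard metric satisfies $\Theta^2=(q^2+q-\frac12)\,\omega_{FS}^2\Id$. So $\frac13$ cannot be replaced by any number larger than $(\sqrt3-1)/2=0.366\ldots$.
\end{remark}

\end{document}
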